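\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\N}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\tS}{\widetilde S}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Syz}{Syz}

\begin{document}

\title[Twisted normal bundles of singular $K3$ surfaces]{Twisted normal bundles of singular $K3$ surfaces and of varieties with canonical curve sections}
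\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(S,H)$ be any polarized $K3$ surface of genus $g$ with at worst du Val singularities. For every $k\geq 2$ we determine, from the Picard lattice alone, the dimension of the space of first order deformations of weight $-k$ of the cone over $S$. For $H$ very ample this is $h^0(\N_{S/\PP^g}(-k))$, which Knutsen computed when $S$ is smooth. We also compute $h^0(\N_X(-2))$ for every variety $X$ with a canonical curve section.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP^N$ be a complex projective variety with normal sheaf $\N_X$. Sections of the negative twists of $\N_X$ govern the deformations of negative weight of the cone over $X$, cf.\ \cite{Pi}, and with them the extensions of $X$. We call $X$ \emph{$r$-extendable} if it is the scheme-theoretic intersection of $\PP^N$ with a variety $W\subset\PP^{N+r}$ of dimension $\dim X+r$ that is not a cone. The space $H^0(\N_X(-1))$ enters the nonextendability criterion of Zak and L'vovsky \cite{Lv}. The vanishing of $H^0(\N_X(-2))$ is the hypothesis under which Wahl \cite{Wa} proved that an extension is determined by its first order part.

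For a $K3$ surface $S\subset \PP^g$ of degree $2g-2$, the numbers $h^0(\N_S(-k))$, $k\geq 2$, were found by Ciliberto, Lopez and Miranda \cite{CLM} when $S$ is general, and by Knutsen \cite[Prop.~1.4]{Kn} when $S$ is smooth. Knutsen's result is that $h^0(\N_S(-2))$ equals $3$ for $g=5$ and $1$ for $g=6$, and that for $g\geq 7$ it vanishes outside seven explicit families, where it equals $1$. For singular $S$ he obtains vanishing when $g\geq 11$ or the Clifford index is at least $3$, and otherwise an upper bound.

On a smooth surface these numbers equal $h^1(\Omega^1_S(k))$, which also makes sense for polarizations that are not very ample. In this form they are known for smooth double planes \cite[Lemma 3.7]{DS}, and in large degree by Totaro's work on Bott vanishing \cite{To}. A recent account of these results is \cite[\S 2]{FG}.

In this paper we remove both smoothness and very ampleness. A \emph{polarized $K3$ surface of genus $g\geq 2$} is a pair $(S,H)$, where $S$ is a projective surface with at worst du Val singularities whose minimal resolution $\tS$ is a $K3$ surface, and $H$ is an ample line bundle, not necessarily primitive, with $H^2=2g-2$. Put
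\[
R=\bigoplus_{j\geq 0}H^0(S,jH),\qquad t_k=t_k(S,H)=\dim\,(T^1_R)_{-k},
\]
where $T^1_R$ is the graded module of first order deformations of $R$. For $k\geq2$ one has (Lemma \ref{lem:T1})
\[
t_k=h^1(\Omega^1_S(kH)),\qquad\text{and}\qquad t_k=h^0(\N_{S/\PP^g}(-k))\ \text{ if $H$ is very ample.}
\]
In the following statement $D,E,E_i,\Gamma,\Gamma_i$ are classes in $\Pic\tS$, subject only to the conditions written. We say that \emph{$U(d,e)$ holds} if there are classes $E,\Gamma$ with
\[
E^2=0,\quad \Gamma^2=-2,\quad E\cdot\Gamma=1,\quad E\cdot H=d,\quad \Gamma\cdot H=e.
\]

\begin{thm}\label{thm:main}
Let $(S,H)$ be a polarized $K3$ surface of genus $g$.

If $g\geq 7$, then $t_k=0$ for $k\geq 3$, and $t_2=0$ unless one of the following holds.
\begin{itemize}
\item[(A)] $g\leq 10$ and there is a $D$ with $D^2=2$, $D\cdot H=6$. Then $t_2=1$.
\item[(B)] $g=7$ and $H\sim E_1+E_2+E_3$, with $E_i^2=0$ and $E_i\cdot E_j=2$ for $i\neq j$. Then $t_2=1$.
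\item[(C)] $g=9$ and $H\sim 2D$. Then $t_2=1$.
\item[(D)] $g=7$ and $H\sim 4E+3\Gamma_1+2\Gamma_2+\Gamma_3$, with $E^2=0$, $\Gamma_i^2=-2$, $E\cdot\Gamma_1=\Gamma_1\cdot\Gamma_2=\Gamma_2\cdot\Gamma_3=1$ and the other products zero. Then $t_2=2$.
\item[(E)] $g=7$ and there is a $D$ with $D^2=2$, $D\cdot H=5$. Then $t_2=3$.
\end{itemize}

If $g\leq 6$, the nonzero terms of the sequence $t_2,t_3,\dots$ are as follows.
\begin{center}
\begin{tabular}{|c|l|l|}
\hline
$g$ & generic values & exceptions\\ \hline\hline
$2$ & $15,10,6,3,1$ & none\\ \hline
$3$ & $10,4,1$ & none\\ \hline
$4$ & $6,1$ & $7,2$ \ if $U(2,0)$ holds\\ \hline
$5$ & $3$ & $4$ \ if $U(2,1)$ holds\\
 & & $6,1$ \ if $H\sim 2D$\\ \hline
$6$ & $1$ & $2$ \ if $U(3,0)$ holds\\
 & & $3$ \ if there is a $D$ with $D^2=2$, $D\cdot H=5$\\ \hline
\end{tabular}
\end{center}

In every genus, if several conditions hold, the one giving the largest $t_2$ applies.
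\end{thm}

All the cases occur (Remark \ref{rem:exist}). Knutsen's families (III), (IV), (VI) and (VII) are instances of (A), his (I) and (II) are instances of (B), and his (V) is (C). Case (D) occurs only on singular surfaces, and case (E) only for hyperelliptic polarizations.

The theorem also computes $h^1(\Omega^1_S\otimes B)$ for every nonprimitive ample line bundle $B$ on a smooth $K3$ surface. In particular this group vanishes as soon as $B^2>72$. For such $B$, the hypothesis on elliptic curves in \cite[Thm.~5.1]{To} is thus unnecessary. We do not treat $t_1$ for primitive $H$. There the answer has a different nature, since it depends on the singular fibres of elliptic pencils \cite[\S 6]{To}.

The very ample case rests on a result valid in every dimension. By a \emph{del Pezzo variety} we mean a nondegenerate, normal, arithmetically Gorenstein variety whose degree is its codimension plus two; cones are allowed. We write $x_+=\max\{x,0\}$.

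\begin{thm}\label{thm:X}
Let $X\subset\PP^{g+n-2}$ be an irreducible variety of dimension $n$ having a smooth canonical curve $C$ of genus $g\geq 5$ as a linear section. Then $h^0(\N_X(-k))=0$ for $k\geq3$, and the following hold.
\begin{itemize}
\item[(i)] If $C$ is trigonal, the quadrics containing $X$ cut out a rational normal scroll, of type $(e_1,\dots,e_{n+1})$ say, and $h^0(\N_X(-2))=\sum_i(e_i-g+5)_+$.
\item[(ii)] If $C$ is a plane quintic, then $h^0(\N_X(-2))=3$.
\item[(iii)] If $\Cliff C\geq 2$, then $h^0(\N_X(-2))=h^0(\N_C(-2))$. This number is $3$ if $g=5$. If $g\geq 6$, it is $1$ when $X$ is a quadric section of a del Pezzo variety, and $0$ otherwise.
\end{itemize}
\end{thm}

For curves this is known, see \cite[\S\S 3--4]{Kn} and the references there. Knutsen describes a general member of each of his families (II)--(VII) as a quadric section of a del Pezzo threefold. By (iii) this holds for every member, and more generally whenever $g\geq 6$, $\Cliff C\geq2$ and $t_2\neq0$.

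The classification has the following geometric meaning.

\begin{corollary}\label{cor:ext}
A possibly singular $K3$ surface $S\subset\PP^g$ of degree $2g-2$ is $r$-extendable for every $r$ if and only if $g\leq 6$ or one of {\rm (A)}, {\rm (B)}, {\rm (C)} holds.
\end{corollary}

We end by comparing $S$ with its hyperplane sections, in Proposition \ref{prop:sections}.

\section{Some general facts}

A \emph{class} is an element of $\Pic\tS$. Its \emph{degree} is its product with $H$, and it is \emph{isotropic} if its square is zero. The irreducible curves of degree zero are the \emph{contracted curves}. By Saint-Donat \cite{SD}, exactly one of the following holds.
\begin{itemize}
\item $(S,H)$ is \emph{unigonal}: $H\sim gE+\Gamma$, for an elliptic pencil $|E|$ with a section $\Gamma$.
\item $(S,H)$ is \emph{hyperelliptic}: $|H|$ defines a double cover of a surface $Y\subset\PP^g$ of minimal degree. Then $g=2$, or $g=5$ and $H\sim 2D$, or there is an elliptic pencil of degree $2$.
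\item $H$ is very ample on $S$, and $S\subset\PP^g$ is projectively normal.
\end{itemize}
In the last case, for $g\geq5$, all smooth hyperplane sections have Clifford index at least $2$, with two exceptions \cite[Thm.~7.2]{SD}. In the first there is an elliptic pencil of degree $3$, and the sections are trigonal. In the second $g=6$, there is a $D$ with $D^2=2$ and $D\cdot H=5$, and the sections are plane quintics.

The first lemma is standard for smooth $S$, cf.\ \cite[\S 3]{CS} and \cite[Lemma 2.3]{Kn}. The sheaf $\Omega^1_S$ is that of K\"ahler differentials.

\begin{lemma}\label{lem:T1}
For $k\geq1$ we have $t_k=h^1(\Omega^1_S(kH))$ and $\Der(R)_{-k}=0$. If $H$ is very ample and $k\geq 2$, then $t_k=h^0(\N_S(-k))$.
\end{lemma}

\begin{proof}
As $H^1(S,jH)=0$ for all $j$, the domain $R$ has depth $3$. Hence $T^1_R=\Ext^1(\Omega^1_R,R)$ can be computed on the punctured cone. The differentials of the punctured cone are pulled back from an extension
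\[
0\longrightarrow\Omega^1_S\longrightarrow\mathcal P\longrightarrow\OO_S\longrightarrow0 .
\]
Thus $(T^1_R)_{-k}=\Ext^1(\mathcal P,\OO_S(-kH))$, which is dual to $H^1(\mathcal P(kH))$. By Euler's formula $H^0(\mathcal P(kH))\to H^0(kH)$ is onto, so $H^1(\mathcal P(kH))=H^1(\Omega^1_S(kH))$.

Likewise $\Der(R)_{-k}$ embeds in $H^0(\mathcal T_S(-kH))\subset H^0(\mathcal T_S)$. This is zero, since vector fields lift to $\tS$. Finally, if $R=P/I$ with $P$ a standard graded polynomial ring, then $(T^1_R)_{-k}=\Hom(I,R)_{-k}=H^0(\N_S(-k))$ for $k\geq2$.
\end{proof}

If $H\sim mD$ on $\tS$, then $D$ has degree zero on the contracted curves and descends to $S$. The lemma gives
\begin{equation}\label{eq:mult}
t_k(S,mD)=t_{km}(S,D).
\end{equation}

\begin{lemma}\label{lem:deform}
Let $\Lambda\subset\Pic\tS$ be a primitive sublattice containing $H$. There is a polarized $K3$ surface $(S',H')$ with $(\Pic\tS',H')\simeq(\Lambda,H)$ and $t_2(S',H')\leq t_2(S,H)$.
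\end{lemma}

\begin{proof}
By the local Torelli theorem, a very general small deformation of $\tS$ keeping $\Lambda$ algebraic has Picard lattice $\Lambda$. The positive multiples of $H$ have no higher cohomology and $3H$ is globally generated. So the relative $\Proj$ of the section rings is a flat family of polarized $K3$ surfaces with central fibre $S$. The fibres are reduced local complete intersections, so the sheaf of relative differentials is flat over the base. Apply Lemma \ref{lem:T1} and semicontinuity.
\end{proof}

\begin{lemma}\label{lem:pencil}
Let $E$ be an isotropic class whose degree is positive and as small as possible. After reflections in contracted curves, $|E|$ is an elliptic pencil.
\end{lemma}

\begin{proof}
These reflections fix $H$ and generate a finite Weyl group, so we can make $E$ nonnegative on all contracted curves. If $E$ were negative on another $(-2)$-curve, reflection in that curve would give an isotropic class of smaller positive degree. So $E$ is nef, and it is primitive by minimality.
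\end{proof}

Let $f\colon\tS\to\PP^1$ be given by an elliptic pencil $|E|$ of degree $d$. Assume that $d=2$ and $(S,H)$ is hyperelliptic, or that $d=3$ and $H$ is very ample. The image of a general fibre spans a $\PP^{d-1}$, so
\begin{equation}\label{eq:V}
V:=f_*H=\bigoplus_{i=1}^d\OO_{\PP^1}(e_i),\qquad e_1\geq\dots\geq e_d\geq0,\qquad \sum e_i=g+1-d.
\end{equation}
The map $\tS\to\PP^g$ factors through $\PP(V)$, whose image is a scroll of type $(e_1,\dots,e_d)$. We denote the ruling of any scroll by $F$.

\begin{lemma}\label{lem:cone}
If some class $\Gamma$ satisfies $\Gamma^2=-2$, $\Gamma\cdot H=0$ and $\Gamma\cdot E=1$, then $e_d=0$.
\end{lemma}

\begin{proof}
By Riemann--Roch $\Gamma$ is effective, and one of its components is a section of $f$ of degree zero. Restriction to this section gives a surjection $V\to\OO_{\PP^1}$.
\end{proof}

From now on $P$ denotes a standard graded polynomial ring. The next lemma is a form of \cite[Lemma 2.7]{KL}.

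\begin{lemma}\label{lem:N2}
Let $J\subset P$ be an ideal of codimension at least two, generated by quadrics whose syzygies are generated by linear ones. Let $R$ be a nonnegatively graded $P$-algebra with $R_0=\CC$ and $R_1=P_1$. Then $\Hom_P(J,R)_{-k}=0$ for $k\geq2$.
\end{lemma}

\begin{proof}
This is clear for $k\geq3$. A homomorphism of degree $-2$ is a functional on $J_2$ that kills the linear syzygies, hence all syzygies. It therefore defines an element of degree $-2$ of $\Hom_P(J,P)=P$, and is zero.
\end{proof}

Finally, let $X$ be as in Theorem \ref{thm:X}, with homogeneous coordinate ring $R=P/I$. Let $z=(z_1,\dots,z_{n-1})$ be linear forms cutting out $C$, and denote reduction modulo $z$ by a bar. Since $C$ is arithmetically normal and Gorenstein, so is $X$ (cf.\ \cite[\S 5]{CDS}), and $z$ is $R$-regular. Thus $\omega_R=R(2-n)$ and $H^0(\N_X(-k))=\Hom_P(I,R)_{-k}$. The Hilbert series of $R$ has numerator
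\begin{equation}\label{eq:h}
1+(g-2)u+(g-2)u^2+u^3=(1+u)\bigl(1+(g-3)u+u^2\bigr).
\end{equation}

\section{The unigonal and hyperelliptic cases}

Assume first that $H\sim gE+\Gamma$ is unigonal. The pencil has a Weierstrass equation $y^2=x^3+\alpha x+\beta$, where $\alpha,\beta\in\CC[s,t]$ are forms of degrees $8$ and $12$. The sections of $mE+k\Gamma$ are the sums
\begin{equation}\label{eq:weier}
\sum p_{ij}(s,t)\,x^iy^j,\qquad j\leq1,\quad 2i+3j\leq k,\quad \deg p_{ij}=m-4i-6j.
\end{equation}
As Totaro does for smooth surfaces \cite[\S 6]{To}, we work with the elliptic fibration.

\begin{lemma}\label{lem:uni}
If $(S,H)$ is unigonal and $g\geq3$, then $t_k=(9-kg)_++(13-kg)_+$ for $k\geq2$. These are the generic values in Theorem \ref{thm:main}, and they vanish for $g\geq7$.
\end{lemma}

\begin{proof}
The contracted curves are the fibre components missing $\Gamma$, so $f\colon S\to\PP^1$ is the Weierstrass model. The class of $f^*\Omega^1_{\PP^1}(kH)$ is $kH-2E$, which is nef and big. Hence $t_k=h^1(\Omega^1_{S/\PP^1}(kH))$. The natural map $\Omega^1_{S/\PP^1}\to\omega_{S/\PP^1}=\OO_S(2E)$ has kernel of finite length and image $\mathcal I_Z(2E)$, where $Z\subset S\smallsetminus\Gamma$ is the finite scheme
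\[
y=3x^2+\alpha=2\alpha x+3\beta=0.
\]
Put $m=kg+2$, so that $kH+2E\sim mE+k\Gamma$. As $h^1(kH+2E)=0$, the number $t_k$ is the corank of $H^0(mE+k\Gamma)\to H^0(\OO_Z(mE))$.

Adjoining to $\OO_{\PP^1}$ a root $x$ of $3x^2+\alpha$ gives an algebra $\mathcal B=\OO_{\PP^1}\oplus\OO_{\PP^1}(-4)$. The norm of $2\alpha x+3\beta$ is $(4\alpha^3+27\beta^2)/3\neq0$. So multiplication by this element gives an exact sequence
\[
0\longrightarrow\mathcal B(m-12)\longrightarrow\mathcal B(m)\longrightarrow f_*\OO_Z(m)\longrightarrow0 .
\]
Since $k\geq2$, the sections \eqref{eq:weier} map onto $H^0(\mathcal B(m))$. Moreover $h^1(\mathcal B(m))=0$. Therefore $t_k=h^1(\mathcal B(m-12))=(11-m)_++(15-m)_+$.
\end{proof}

\begin{lemma}\label{lem:ci}
If $g\leq3$, or if $g=4$ and $H$ is very ample, then the $t_k$, $k\geq2$, take the generic values in Theorem \ref{thm:main}.
\end{lemma}

\begin{proof}
In these cases $R$ is the ring of a weighted complete intersection:
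\[
\begin{array}{lll}
g=2: & X_6\subset\PP(1^3,3) & \text{or}\quad X_{2,6}\subset\PP(1^3,2,3),\\
g=3: & X_4\subset\PP^3 & \text{or}\quad X_{2,4}\subset\PP(1^4,2),\\
g=4: & X_{2,3}\subset\PP^4. &
\end{array}
\]
The only exception is the unigonal case of genus $3$, which is covered by Lemma \ref{lem:uni}. (In the unigonal case of genus $2$, the ring is generated by $s^2,st,t^2,x,y$, by \eqref{eq:weier}.) Let $w_i$ be the weights and $d_j$ the degrees of the equations. As $\Der(R)_{-k}=0$,
\[
t_k=\sum_j\dim R_{d_j-k}-\sum_i\dim R_{w_i-k}.
\]
Now use $\dim R_0=1$ and $\dim R_j=(g-1)j^2+2$ for $j>0$.
\end{proof}

\begin{prop}\label{prop:hyp}
Let $(S,H)$ be hyperelliptic with $g\geq4$, and let $Y\subset\PP^g$ be the image of $S$. Then $t_k=h^0(Y,-2K_Y-kH)$ for $k\geq2$.
\end{prop}

\begin{proof}
The covering involution splits $R$ as $A\oplus M$, where $A=P/J$ is the coordinate ring of $Y$. The $2$-form on $S$ is anti-invariant, so $M\simeq\omega_A$. Dualizing the linear resolution of $J$ shows that $M$ is generated by $g-2$ elements of degree $2$, with linear relations. Hence $R=A[y_1,\dots,y_{g-2}]/K$, where $K$ is generated by cubics linear in the $y_i$ and by quartics $y_iy_j-b_{ij}$ with $b_{ij}\in A_4$. The relative module $T^1_{R/A}$ is the cokernel of
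\[
\delta\colon\bigoplus_i R\,\frac{\partial}{\partial y_i}\longrightarrow\Hom(K,R).
\]
Compute $T^1_R$ from the presentation of $R$ as a quotient of $P[y]$. In degree $-k\leq-2$, derivations kill $P$, and homomorphisms kill $J$ by Lemma \ref{lem:N2}. So $(T^1_R)_{-k}=(T^1_{R/A})_{-k}$.

We claim that the involution acts trivially on $T^1_{R/A}$. Over the smooth locus of $\Spec A$ the algebra $R$ is locally $A[y]/(y^2-b)$, and $T^1_{R/A}$ is $R/(y)$ with trivial action. So the anti-invariant part is supported in codimension at least two. But $\delta$ is injective, because $R$ is generically \'etale over $A$. Its source is reflexive and its target is torsion free. Hence its cokernel has no nonzero submodule with such a support, which proves the claim.

There are no nonzero invariant derivations of degree $-k$. So $(T^1_R)_{-k}$ is the space of invariant $\psi\in\Hom(K,R)_{-k}$. Such a $\psi$ sends the cubics to $M_{3-k}=0$ and the quartics into $A$. It thus defines, and is determined by, a symmetric $A$-bilinear form $\gamma\colon M\times M\to A$ of degree $-k$. Conversely, adding $\varepsilon\gamma$ to the product $M\times M\to A$ gives a first order deformation; associativity holds because $M$ is torsion free of rank one. These forms are the sections of $-2K_Y-kH$.
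\end{proof}

The geometry used in the next lemma is classical, cf.\ \cite{Re}.

\begin{lemma}\label{lem:hyp}
Let $(S,H)$ be hyperelliptic with $g\geq4$, let $|E|$ be an elliptic pencil of degree $2$, and let $(a,b)=(e_1,e_2)$ as in \eqref{eq:V}. Then $a-b\leq4$. If $a-b\geq2$, then $U(2,b)$ holds and there is a $D$ with $D^2=2$, $D\cdot H=4+b$.

If $b\geq3$, then $t_k=0$ for all $k\geq2$. Otherwise the nonzero terms of $t_2,t_3,\dots$ are:
\begin{center}\small
\begin{tabular}{|c||c|c|c|c|c|c|c|c|}
\hline
$(a,b)$ & $(2,1)$ & $(3,0)$ & $(2,2)$ & $(3,1)$ & $(4,0)$ & $(4,1)$ & $(5,1)$ & $(g-3,2)$\\ \hline
$g$ & $4$ & $4$ & $5$ & $5$ & $5$ & $6$ & $7$ & $6,7,8,9$\\ \hline
$t_k$ & $6,1$ & $7,2$ & $3$ & $4$ & $6,1$ & $3$ & $3$ & $1$\\ \hline
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
Put $e=a-b$, and let $\sigma$ be a minimal section of $\PP(V)=\FF_e$. The Stein factorization of $\tS\to\FF_e$ is a normal double cover with trivial canonical class. So its branch curve $B$ is reduced and lies in $|-2K_{\FF_e}|$, whence $B\cdot\sigma=4-2e$. If $e\geq3$, then $\sigma\subset B$ and $0\leq(B-\sigma)\cdot\sigma=4-e$. If $e\geq2$, then $\sigma$ is contained in $B$ or disjoint from it. Either way it lifts to a section $\Gamma$ of $|E|$ of degree $b$, and we take $D=2E+\Gamma$.

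If $b>0$, then $-2K_Y-kH\sim(4-k)H-2(g-3)F$. Proposition \ref{prop:hyp} gives
\[
t_2=(5-2b)_++(6-g)_++(5-2a)_+,\qquad t_3=(5-a-2b)_++(5-2a-b)_+,
\]
and $t_k=0$ for $k\geq4$. If $b=0$, then $Y=\PP(1,1,a)$ and $t_k=h^0(\OO_Y(4-(k-2)a))$. The table follows.
\end{proof}

\section{The case of Clifford index one}

As in \cite[\S 3]{Kn}, we view $X$ as a divisor on a variety of minimal degree. It may now meet the vertex and fail to be Cartier, so we argue with the canonical module.

\begin{proof}[Proof of Theorem \ref{thm:X} when $\Cliff C=1$]
Let $J\subset I$ be the ideal generated by $I_2$, and put $A=P/J$. By the theorems of Petri and Maroni, $\bar J$ is the ideal of a smooth surface of minimal degree. This surface is a scroll if $C$ is trigonal, and the Veronese surface if $C$ is a plane quintic, cf.\ \cite[\S 6]{Sc}. The syzygies of $\bar J$ are generated by linear ones, and these lift to $J$ because $I\cap(z)=zI$. So $z$ is $A$-regular. Therefore $T=\Proj A$ is a variety of minimal degree $g-2$ and dimension $n+1$. It is a scroll or a cone over the Veronese surface, respectively.

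Let $\fa=I/J$. The surjection $\Hom_A(\fa,\omega_A)\to\Ext^1_A(R,\omega_A)=R(2-n)$ provides a nonzero map $\fa\to\omega_A(n-2)$. This map is injective, as both modules are torsion free of rank one. By \eqref{eq:h}, both have Hilbert series $((g-3)u^3+u^4)/(1-u)^{n+2}$. So $\fa\simeq\omega_A(n-2)$. In particular $\Hom_A(\fa,\fa)=A$ and $\Ext^1_A(\fa,\fa)=0$, and $X\sim-K_T-(n-2)H$ as a Weil divisor. Together with Lemma \ref{lem:N2}, this gives for $k\geq2$
\begin{equation}\label{eq:div}
\Hom_P(I,R)_{-k}=\Hom_A(\fa,R)_{-k}=\Hom_A(\fa,A)_{-k}=H^0(T,X-kH).
\end{equation}

If $T$ is a scroll, then $X\sim3H-(g-4)F$. Since $T$ has a smooth surface section, at least two of the $e_i$ are positive. So the projective bundle resolving $T$ is isomorphic to $T$ in codimension one, and we may compute \eqref{eq:div} on it. This gives (i). Otherwise $T=\PP(1^3,2^{n-1})$, $H=\OO(2)$ and $X\in|\OO(5)|$, which gives (ii). In both cases \eqref{eq:div} vanishes for $k\geq3$.
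\end{proof}

We return to $K3$ surfaces. The scroll types that occur have been studied in \cite[\S 9.1]{JK}; we only need the following.

\begin{lemma}\label{lem:trig}
Let $H$ be very ample, $g\geq5$, and let $|E|$ be an elliptic pencil of degree $3$.
\begin{itemize}
\item[(i)] If $g=5$, then $t_2=3$.
\item[(ii)] If $g=6$, then $t_2=1$ when $e_3>0$. When $e_3=0$, we have $t_2=2$ and $U(3,0)$ holds.
\item[(iii)] If $g\geq7$, then $t_2\leq2$. If $t_2=1$, then {\rm (A)} or {\rm (B)} holds. We have $t_2=2$ exactly for the type $(4,1,0)$, and then {\rm (D)} holds.
\end{itemize}
\end{lemma}

\begin{proof}
The scroll defined by $|E|$ is a threefold cut out by quadrics, so it is the variety $T$ above. Hence $t_2=\sum(e_i-g+5)_+$ and $e_2>0$, and the image $S_0\subset\PP(V)$ of $\tS$ lies in $|3H-(g-4)F|$. The map $\tS\to S_0$ is an isomorphism on generic fibres.

Let $x_i\in H^0(H-e_iF)$ be fibre coordinates. The equation of $S_0$ is a cubic form in them, in which the coefficient of $x_1^ix_2^jx_3^l$ is a binary form of degree $ie_1+je_2+le_3-g+4$. The equation is not divisible by $x_1$, so
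\begin{equation}\label{eq:e2}
3e_2\geq g-4 .
\end{equation}
If $e_3=0$, the monomial $x_3^3$ is absent. Then the curve $x_1=x_2=0$ lies on $S_0$ and lifts to a section $\Gamma$ of degree zero. So $U(3,0)$ holds, and $D=2E+\Gamma$ satisfies $D^2=2$, $D\cdot H=6$. As $\sum e_i=g-2$, parts (i) and (ii) follow.

Let $g\geq7$ and $t_2\neq0$. Then $e_1\geq g-4$, that is, $e_2+e_3\leq2$. By \eqref{eq:e2} the type is $(g-4,2,0)$, $(3,1,1)$ or $(4,1,0)$, with $t_2=1,1,2$ respectively. In the first case we have just seen that (A) holds.

For the type $(3,1,1)$, the scroll is smooth and $S=S_0$ has equation $c(x_2,x_3)+x_1q=0$, where $c$ is a cubic with constant coefficients. If $c$ has distinct roots, then $x_1$ cuts out three disjoint lines $\Gamma_i$ in the smooth locus of $S$. The classes $E_i=E+\Gamma_i$ then satisfy (B). In general, perturbing $c$ gives a one-parameter family of polarized $K3$ surfaces whose other members are of this kind. After a base change the family has a simultaneous resolution \cite{Ar}. The Picard lattice of a very general fibre embeds in $\Pic\tS$ compatibly with $H$, so (B) holds for $S$.

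For the type $(4,1,0)$, the equation is $x_2^3+x_1q=0$. The coefficient $\ell$ of $x_3^2$ in $q$ is a linear form, and it is nonzero because the generic fibre is smooth. Along the section $x_1=x_2=0$, the surface $S_0$ is smooth except where $\ell=0$. At that point $x_1,x_2,q$ are local coordinates on $\PP(V)$, so $S_0$ has an $A_2$ singularity. The divisor of $x_1$ on $\tS$ is therefore $3\Gamma_1+2\Gamma_2+\Gamma_3$, where $\Gamma_1$ is the section and $\Gamma_2,\Gamma_3$ are the two exceptional curves. This is (D).
\end{proof}

\section{The case of Clifford index at least two}

Say that an ideal $I\subset P$ has \emph{property} (K) if it is generated by quadrics and their module of syzygies $\Syz(I)$ is generated by linear syzygies and Koszul syzygies. The ideal of a Koszul algebra has property (K), by \cite[Thm.~3.1]{ACI}; see also \cite[\S 2]{Ma}. The canonical ring of a curve of Clifford index at least two is Koszul \cite{VF,PP}. If $z$ is a $P/I$-regular sequence of linear forms, then
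\begin{equation}\label{eq:syz}
\Syz(\bar I)=\Syz(I)/z\Syz(I),
\end{equation}
so $I$ has property (K) if and only if $\bar I$ does. Hence the ideal of $X$ has property (K) when $\Cliff C\geq2$.

Let $I_2'\subset I_2$ be the smallest subspace such that all linear syzygies lie in $P_1\otimes I_2'$, and let $J$ be the ideal it generates. This ideal defines the second syzygy scheme, which Aprodu, Bruno and Sernesi \cite{ABS} determined for canonical curves. Put $m(I)=\dim\Hom(I,P/I)_{-2}$.

\begin{lemma}\label{lem:koszul}
Assume that $I$ has property {\rm (K)}. Then $m(I)=\dim I_2/I_2'$, and any quadrics $q_1,\dots,q_m$ giving a basis of $I_2/I_2'$ form a regular sequence on $P/J$.

If moreover $P/I$ is Gorenstein with Hilbert numerator \eqref{eq:h} and $g\geq6$, then $m(I)\leq1$. In case of equality, $P/J$ is Gorenstein with Hilbert numerator $1+(g-3)u+u^2$.
\end{lemma}

\begin{proof}
A functional on $I_2$ extends to a map $I\to P/I$ exactly when it kills all syzygies modulo $I$. This is automatic for the Koszul syzygies. For the linear ones it means vanishing on $I_2'$.

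A relation $\sum a_iq_i\in J$ extends to a syzygy of $I$. No linear syzygy involves the $q_i$, so modulo $J$ the vector $(a_i)$ is a combination of Koszul relations among the $q_i$. Thus the first Koszul homology of $q_1,\dots,q_m$ on $P/J$ vanishes, and the sequence is regular.

It follows that $(1+u)^m$ divides \eqref{eq:h}. The second factor in \eqref{eq:h} takes the value $5-g$ at $u=-1$, and the remaining claims follow.
\end{proof}

\begin{prop}\label{prop:lift}
Assume that $I$ has property {\rm (K)} and that $P/I$ is Gorenstein with Hilbert numerator \eqref{eq:h}, where $g\geq6$. Then $m(I)=m(\bar I)$ for every $P/I$-regular sequence $z$ of linear forms.
\end{prop}

\begin{proof}
By \eqref{eq:syz} and Lemma \ref{lem:koszul}, $m(I)\leq m(\bar I)\leq1$. Assume $m(\bar I)=1$, and write $P=\CC[x,z]$, $\bar P=\CC[x]$. Choose a basis $f_1,\dots,f_\mu,q$ of $I_2$ such that no linear syzygy of $\bar I$ involves $\bar q$. Let $\rho_j$ be a basis of the linear syzygies of $I$, and let $c_j$ be the coefficient of $q$ in $\rho_j$. Each $c_j$ is a linear form in $z$ alone, and we must show that all $c_j$ vanish.

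Let $\kappa$ be zero or the Koszul syzygy of two of the $f_i$. Suppose that $\bar\kappa=\sum l_j(x)\bar\rho_j$, with linear forms $l_j$. By \eqref{eq:syz}, $\sum l_j(x)\rho_j-\kappa=\sum l_j'(z)\rho_j$ for some linear forms $l_j'$. Take the coefficient of $q$, and keep the part that is bilinear in $x$ and $z$. This gives
\begin{equation}\label{eq:bil}
\sum_j l_j(x)\,c_j(z)=0 .
\end{equation}
Give $z$ an arbitrary value, so that $c=(c_j)$ is a constant vector.

By Lemma \ref{lem:koszul}, the ring $A=\bar P/(\bar f_1,\dots,\bar f_\mu)$ is Gorenstein of codimension $g-3$ and regularity $2$. Let $G_\bullet$ be its minimal free resolution. By duality, $G_i$ is generated in degree $i+1$ for $1\leq i\leq g-4$. The $\bar\rho_j$ form a basis of $G_2$.

If $g\geq7$, then \eqref{eq:bil} with $\kappa=0$ says that $c\in G_2^\vee$ maps to zero in $G_3^\vee$. As $\Ext^2(A,\bar P)=0$, the vector $c$ comes from $G_1^\vee$. By minimality $c=0$.

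If $g=6$, then by \cite{BE} we may choose the bases so that the $\bar f_i$ are the signed $4\times4$ Pfaffians of a skew $5\times5$ matrix $a$ of linear forms, and the $\bar\rho_j$ are its rows. For $i<j<l$, the combination $a_{jl}\bar\rho_i-a_{il}\bar\rho_j+a_{ij}\bar\rho_l$ is, up to sign, the Koszul syzygy of the Pfaffians with the two remaining indices. So \eqref{eq:bil} gives $a\wedge c=0$, where $a$ is viewed as a bivector. If $c\neq0$, then $a$ is divisible by $c$, so $a\wedge a=0$ and all the Pfaffians vanish. This is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:X} when $\Cliff C\geq2$]
The ideal $I$ is generated by quadrics, which gives the vanishing for $k\geq3$. If $g=5$, then $X$ is a complete intersection of three quadrics. Let $g\geq6$. By Lemma \ref{lem:koszul} and Proposition \ref{prop:lift}, $h^0(\N_X(-2))=h^0(\N_C(-2))\leq1$.

If the value is $1$, then $R$ is the quotient of $P/J$ by a regular element of degree two. So $P/J$ is a normal domain, as $R$ is. It is Gorenstein of codimension $g-3$ and degree $g-1$, so it defines a del Pezzo variety. Conversely, if $X$ is a quadric section of a variety $Y$, then $\OO_X\simeq\N_{X/Y}(-2)\subset\N_X(-2)$.
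\end{proof}

We need the known answer for curves in the following form.

\begin{lemma}\label{lem:curve}
Let $C$ be a canonical curve with $\Cliff C\geq2$. If $g=6$, then $h^0(\N_C(-2))=1$. If $g\geq7$, then $h^0(\N_C(-2))\neq0$ if and only if $C$ has a $g^2_6$, or $g=9$ and $C$ has a $g^3_8$.
\end{lemma}

\begin{proof}
By \cite[Cor.~1.2, Props.~4.1 and 4.3]{Kn}, the number is $1$ for $g=6$. For $g\geq7$, by the same results, it is nonzero exactly in three cases: $C$ is bielliptic; $C$ is a quadric section of the anticanonical image of $\PP^2$ blown up in $10-g$ possibly infinitely near points; or $C$ is a quadric section of the $2$-Veronese image of an irreducible quadric surface. In the first two cases $C$ has a $g^2_6$. In the third, $g=9$ and $C$ has a $g^3_8$.

Conversely, such a series is base point free, because $\Cliff C\geq2$. If it is not birational, then $C$ is bielliptic, since its gonality is at least $4$. A birational $g^2_6$ maps $C$ to a plane sextic without triple points. Resolving its $10-g$ double points makes $C$ a member of $|-2K|$ on a blow-up of $\PP^2$. A birational $g^3_8$ in genus $9$ attains Castelnuovo's bound, so it embeds $C$ as the intersection of a quadric and a quartic.
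\end{proof}

It remains to pass from these series to classes on $\tS$. We filter Lazarsfeld--Mukai bundles by stable sheaves, a method that Lelli-Chiesa \cite{LC} applied to nets when $H$ is ample on $\tS$. Here $H$ is only nef and big.

\begin{prop}\label{prop:LM}
Let $H$ be very ample and $g\geq7$, and let $C$ be a smooth hyperplane section with $\Cliff C\geq2$. If $t_2\neq0$, then $t_2=1$ and one of {\rm (A)}, {\rm (B)}, {\rm (C)} holds.
\end{prop}

\begin{proof}
Let $L$ be a class with $0<L\cdot H<H^2$. Then $H^0(L)$ injects into $H^0(L|_C)$, and likewise for $H-L$. By Riemann--Roch and $\Cliff C\geq2$,
\begin{equation}\label{eq:cliff}
L^2\geq0\ \text{ and }\ (H-L)^2\geq0\quad\Longrightarrow\quad L\cdot(H-L)\geq4 .
\end{equation}

By Theorem \ref{thm:X} and Lemma \ref{lem:curve}, $t_2=1$ and $C$ carries a line bundle $\xi$ of type $g^r_d$, where $(r,d)=(2,6)$, or $(r,d)=(3,8)$ and $g=9$. It computes the Clifford index, so $h^0(\xi)=r+1$ and both $\xi$ and $\omega_C\otimes\xi^{-1}$ are globally generated. Let $\E$ be the dual of the kernel of $H^0(\xi)\otimes\OO_{\tS}\to\xi$. By \cite{La}, $\E$ is a globally generated bundle of rank $r+1$, with $c_1=H$, $c_2=d$ and $H^0(\E^\vee)=0$.

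Measure slopes with respect to $H$. By repeatedly choosing a saturated subsheaf of maximal slope and of minimal rank among those, we filter $\E$ with torsion free stable quotients $G_1,\dots,G_m$ of nonincreasing slopes. Put
\[
r_i=\operatorname{rk}G_i,\quad L_i=c_1(G_i),\quad d_i=L_i\cdot H,\quad s_i=r_i+\tfrac12L_i^2-c_2(G_i).
\]
Stable sheaves are simple, so $\chi(G_i,G_i)\leq2$, that is,
\begin{equation}\label{eq:mukai}
2r_is_i\leq L_i^2+2 .
\end{equation}
In rank one this reads $c_2(G_i)\geq0$, and in rank two $4c_2(G_i)\geq L_i^2+6$. The bundle $\E$ violates \eqref{eq:mukai}, so $m\geq2$.

The quotient $G_m$ is globally generated and $H^0(G_m^\vee)=0$. Outside a finite set it is locally free and generated by $r_m+1$ general sections. Dualizing gives there an exact sequence $0\to G_m^\vee\to\OO^{r_m+1}\to L_m\to0$. Hence $L_m$ is nef and $h^0(L_m|_C)\geq h^0(L_m)\geq r_m+1$. As $\Cliff C\geq2$, we get $d_m\geq2r_m+2$. Therefore
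\begin{equation}\label{eq:slope}
d_i/r_i\geq2+2/r_m\qquad\text{for all $i$.}
\end{equation}

\emph{The case of a $g^2_6$.} Recall that $H^2\geq12$ and $c_2(\E)=6$.

If $(r_1,r_2)=(1,2)$, then $c_2(G_2)\geq2$, so $L_1\cdot L_2\leq4$. As $d_1\geq H^2/3\geq4$, we get $L_1^2\geq0$, and \eqref{eq:cliff} gives $L_1\cdot L_2=4$. Thus $c_2(G_2)=2$ and $L_2^2\leq2$. Since $L_2^2+4=d_2\geq6$, the class $L_2$ satisfies (A).

If $(r_1,r_2)=(2,1)$, then $d_2\leq H^2/3$, so $L_1^2\geq H^2-2d_2\geq4$ and $c_2(G_1)\geq3$. By \eqref{eq:cliff} we get $c_2(\E)\geq7$, a contradiction.

If $m=3$, then all $d_i\geq4$, and $\sum_iL_i\cdot(H-L_i)=2\sum_{i<j}L_i\cdot L_j\leq12$. Each term $L_i\cdot(H-L_i)$ is at least $6$ if $L_i^2<0$ or $(H-L_i)^2<0$, and at least $4$ otherwise, by \eqref{eq:cliff}. So all three terms equal $4$. This gives $L_i^2\geq0$ and $L_i\cdot L_j=2$ for $i\neq j$. If all $L_i^2=0$, then (B) holds. If some $L_i^2=2$, then (A) holds. If $L_i^2\geq4$, then also $(H-L_i)^2\geq4$, and the Hodge index theorem gives $H\sim2L_i$ and $L_i^2=4$. This is (C).

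\emph{The case of a $g^3_8$.} Now $H^2=16$ and $\sum s_i=4$. Suppose that neither (A) nor (C) holds. Then every class $L$ satisfies the bounds
\[
\begin{array}{c|cccccccccc}
L\cdot H&3&4&5&6&7&8&9&10&11&12\\ \hline
L^2\leq&-2&0&0&0&2&2&4&4&6&8
\end{array}
\]
Up to degree $8$ these follow from the Hodge index theorem, together with \eqref{eq:cliff} in degree $3$ and our assumption in degrees $6$ and $8$. The others follow by considering $H-L$. We combine them with \eqref{eq:mukai} and \eqref{eq:slope}.

If some factor has rank $3$, its degree lies in $[8,12]$ and that of the other factor lies in $[4,8]$. Then $\sum s_i\leq1+2$, which is impossible. So all ranks are at most $2$, and all slopes are at least $3$. A factor of rank $2$ now has degree in $[6,10]$, hence $s_i\leq1$. This excludes two factors of rank $2$.

Suppose that exactly one factor has rank $2$. The other two have degrees at least $3$, with sum at most $10$. In rank one, $s_i\leq0,1,1,1,2$ for $d_i=3,\dots,7$. So again $\sum s_i\leq1+2$.

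Thus all four factors have rank one. Then $d_i=4$, $s_i=1$ and $L_i^2=0$ for all $i$. The bound in degree $8$ gives $L_i\cdot L_j\leq1$, so $d_1\leq3$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and final remarks}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $g=5$ and $H\sim2D$, or if (C) holds, the values follow from \eqref{eq:mult} and Lemma \ref{lem:ci}. The same is true for (A) with $g=10$, where $H\sim3D$ by the Hodge index theorem.

The remaining surfaces with $g\leq4$, and the remaining unigonal and hyperelliptic ones, are covered by Lemmas \ref{lem:uni}, \ref{lem:ci} and \ref{lem:hyp}. (For the type $(4,0)$ we have $D\cdot H=4$, so $H\sim2D$.) Very ample $H$ with $g\geq5$ are covered by Theorem \ref{thm:X}, Lemmas \ref{lem:trig} and \ref{lem:curve}, and Proposition \ref{prop:LM}. In every case, either the $t_k$ take their generic values (zero for $g\geq7$), or they take the values attached to a listed condition that holds on $S$. It remains to show that each condition forces $t_2$ to be at least the stated value.

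\emph{Condition {\rm (A)} with $g=7,8,9$.} The lattice $\Lambda=\langle H,D\rangle$ has discriminant $12$, $8$, $4$ respectively. The discriminant of an even hyperbolic lattice of rank two is $0$ or $1$ modulo $4$. So $\Lambda$ is primitive, unless $g=9$ and its saturation is a hyperbolic plane. In that case $D=(1,1)$ and $H=(2,4)$ in a suitable isotropic basis, and (C) holds.

Otherwise we may assume $\Pic\tS=\Lambda$, by Lemma \ref{lem:deform}. There is then no isotropic class of degree $1$, $2$ or $3$. Indeed, for $g=7$ all degrees are multiples of $6$. For $g=8$ there is no nonzero isotropic class. For $g=9$ the isotropic classes are the multiples of $H-2D$ and $4D-H$, which have degrees $4$ and $8$. So $H$ is very ample and $\Cliff C\geq2$. As $D|_C$ gives a $g^2_6$, Lemma \ref{lem:curve} and Theorem \ref{thm:X} yield $t_2=1$.

\emph{Condition {\rm (B)}.} The lattice $\Lambda=\langle E_1,E_2,E_3\rangle$ has discriminant $16$, and $(E_i+E_j)/2$ and $H/2$ have odd square. So if $\Lambda$ is not primitive, then some $E_i$, say $E_1$, is divisible by $2$. In that case $E_1/2+E_2$ satisfies (A).

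Otherwise we may assume $\Pic\tS=\Lambda$. All degrees and squares are multiples of $4$. Hence $H$ is very ample, $\Cliff C\geq2$, and the $|E_i|$ are elliptic pencils. The map $C\to\PP^1\times\PP^1\subset\PP^3$ given by $|E_1|$ and $|E_2|$ is not an embedding, since a smooth curve of bidegree $(4,4)$ has genus $9$. So some divisor of degree two imposes only one condition on this $g^3_8$. Thus $C$ has a $g^2_6$, and again $t_2=1$.

\emph{The conditions $U(2,0)$ for $g=4$, $U(2,1)$ for $g=5$, and {\rm (E)}.} In case (E), put $E=H-2D$ and $\Gamma=D-2E$. These classes satisfy $U(2,1)$, and $H\sim5E+2\Gamma$. In all three cases $E$ is primitive of degree $2$. An isotropic class $E'$ of degree $1$ would give $(E+E')^2\geq2$, hence $2H^2\leq9$, which is false. By Lemma \ref{lem:pencil} we may assume that $|E|$ is an elliptic pencil, so Lemma \ref{lem:hyp} applies.

For $g=4$ we have $b=0$ by Lemma \ref{lem:cone}, so $t_2=7$. For $g=5$, both $\Gamma$ and $H-3E-\Gamma$ have square $-2$ and degree $1$, so they are effective. Hence $a\geq3$ and $t_2\geq4$. In case (E), the class $H-5E\sim2\Gamma$ is effective. Hence $(a,b)=(5,1)$ and $t_2=3$.

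\emph{The condition $D^2=2$, $D\cdot H=5$ for $g=6$.} The lattice $\langle H,D\rangle$ has discriminant $5$, so it is primitive and contains no nonzero isotropic class. We may assume that it equals $\Pic\tS$. Then $H$ is very ample, and $D|_C$ makes $C$ a plane quintic. So $t_2=3$.

\emph{The conditions $U(3,0)$ for $g=6$, and {\rm (D)}.} Condition (D) implies $U(3,0)$, with $\Gamma=\Gamma_1$. Suppose that there is an isotropic class $E'$ of degree $1$ or $2$. Then $D=E+E'$ has $D^2\geq2$ and degree at most $5$. The Hodge index theorem gives $D^2=2$ and $D\cdot H=5$, so $t_2\geq3$ by the cases already treated.

Otherwise $H$ is very ample, and we may assume that $|E|$ is an elliptic pencil. By Lemma \ref{lem:cone}, $e_3=0$, so $t_2=2$ if $g=6$. In case (D), a general hyperplane section $C$ lies on a scroll of type $(e_1,e_2)$ and misses the contracted curves. Hence $\omega_C\simeq\OO_C(4E)$, and some hyperplane contains four rulings of this scroll. So $e_1\geq4$, the type is $(4,1,0)$, and $t_2=2$.
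\end{proof}

\begin{remark}\label{rem:exist}
The classes in each condition, together with $H$, generate an even lattice of signature $(1,\rho-1)$ with $\rho\leq4$. It is the Picard lattice of a $K3$ surface \cite[Ch.~14, \S 3]{Hu}, on which we may take $H$ nef. No condition with larger $t_2$ holds on that surface. Indeed, in genus $7$ the degrees are multiples of $6$, $4$, $3$ in cases (A), (B), (D) respectively. For $U(2,1)$ the class $H$ is primitive. For $U(3,0)$ in genus $6$, classes of odd degree have square divisible by $4$. So all the values in Theorem \ref{thm:main} occur.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:ext}]
Condition (D) implies (A), with $D=2E+\Gamma_1$, and (E) does not occur for very ample $H$. So the stated condition means $t_2\neq0$.

Assume $t_2=0$, so that $t_k=0$ for all $k\geq2$. We use a standard argument, cf.\ \cite{Lv,Wa}. Let $W\subset\PP^{g+r}$ be an extension, with ideal $I_W$ and coordinate ring $R_W$, and let $z$ be the regular sequence cutting out $S$. Each quotient $(z)^j/(z)^{j+1}$ of $R_W$ is a sum of copies of $R(-j)$. So the restriction map $\Hom(I_W,R_W)_{-1}\to H^0(\N_S(-1))$ is injective. If $W$ is not a cone, the partial derivatives are independent elements of the source. Hence $g+r+1\leq h^0(\N_S(-1))$, and $r$ is bounded.

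Assume $t_2\neq0$. Then $R=A/\fa$, where $A$ is the coordinate ring of an irreducible threefold in $\PP^g$, and there is a nonzero $A$-linear map $\sigma\colon\fa\to A$ of degree $-2$. This follows from \eqref{eq:div} for Clifford index one. In the other cases $S$ is a complete intersection or a quadric section of a del Pezzo threefold, and $\fa$ can be taken principal.

Put $q=z_1^2+\dots+z_r^2$, and let $R_W$ be the cokernel of $1+q\sigma\colon\fa[z]\to A[z]$. This map is injective modulo $z$, so $z$ is $R_W$-regular with quotient $R$. Thus $R_W$ is a domain and defines an extension $W$ of $S$.

Suppose that $W$ is a cone. Then a nonzero constant vector field $\partial'+\partial''$ preserves $I_W$, where $\partial'$ involves the coordinates of $\PP^g$ and $\partial''$ those of $z$. For $f\in I$, apply it to $f+qf'\in I_W$, where $f'\in P$ lifts $\sigma(f)$. Modulo $z$ we find that $\partial'$ preserves $I$. So $\partial'=0$, as $S$ is not a cone. Then $(\partial''q)f'\in I_W$, so $f'\in I_W$ and hence $f'\in I$. This says that $\sigma(\fa)\subset\fa$, which is impossible for an injective map of negative degree.
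\end{proof}

The last result extends \cite[Prop.~5.1]{Kn} to singular surfaces.

\begin{prop}\label{prop:sections}
Let $S\subset\PP^g$ be a possibly singular $K3$ surface of degree $2g-2$, with $g\geq5$.
\begin{itemize}
\item[(a)] If there is no elliptic pencil of degree $3$, then $h^0(\N_C(-2))=h^0(\N_S(-2))$ for every smooth hyperplane section $C$.
\item[(b)] If there is one and $C$ is general, then $h^0(\N_C(-2))-h^0(\N_S(-2))$ is $1$ for the scroll types $(2,1,1)$ and $(2,2,1)$, and $0$ for all other types.
\end{itemize}
\end{prop}

\begin{proof}
Part (a) is contained in Theorem \ref{thm:X}. In (b), the curve $C$ corresponds to a nowhere vanishing section $(f_1,f_2,f_3)$ of $V$, where $f_i$ is a general binary form of degree $e_i$. By Theorem \ref{thm:X}(i), the difference equals $h^0((V/\OO)(4-g))-h^0(V(4-g))$. This is the dimension of the kernel of $H^1(\OO(4-g))\to H^1(V(4-g))$. By duality it is the dimension of $\CC[s,t]/(f_1,f_2,f_3)$ in degree $g-6=e_1+e_2+e_3-4$.

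That dimension is zero if $g=5$ or $e_3=0$. It is also zero if $e_1\geq3$, because $\CC[s,t]/(f_2,f_3)$ vanishes above degree $e_2+e_3-2$. The remaining types are $(2,1,1)$, $(2,2,1)$ and $(2,2,2)$, which give $1$, $1$ and $0$.
\end{proof}

\begin{remark}
It follows that the third exception in \cite[Prop.~5.1]{Kn}, in genus $9$ and Clifford index $2$, is empty. This can be seen directly. There $S$ is smooth and carries a $D$ with $D^2=2$ and $D\cdot H=6$. Then $|E|=|H-2D|$ is an elliptic pencil by Lemma \ref{lem:pencil}, the class $\Delta=3D-H$ is effective with $\Delta^2=-2$ and $\Delta\cdot E=2$, and $H\sim3E+2\Delta$. So the hypotheses of \cite[Lemma 4.11]{Kn} are never met.
\end{remark}

\end{document}
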